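\documentclass{llncs}
\usepackage{fullpage,amsmath,amssymb}
\renewenvironment{proof}{{\bf Proof:}}{\hspace*{\fill}$\Box$\par\vspace{2mm}}
\newtheorem{open}{Open Problem}

\begin{document}
\title{Planar Straight-Line Orthogonal Drawings\\ of Ternary Trees in $O(n^{5/4})$ Area}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We prove that every $n$-node ternary tree has a planar straight-line orthogonal grid drawing in $O(n^{5/4})$ area. The best previous bound, due to Covella, Frati, and Patrignani, was $O(n^{1.576})$. Both sides of our drawings can be made $O(n^{5/8})$, which answers their question whether width and height can be sublinear at the same time.

We also show that height $O(n^{0.527})$ is always attainable, and that some ternary trees need width and height $\Omega(n^{0.4405})$. Hence complete ternary trees are not the worst case for the minimum side length, which answers a second question of the same authors.
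\end{abstract}
{\em Keywords:} Graph drawing; ternary tree; orthogonal drawing; area; aspect ratio.

\section{Introduction}

In a {\em planar straight-line orthogonal} drawing of a graph, the vertices are distinct points and the edges are horizontal or vertical segments that meet only at common endpoints. A tree has such a drawing exactly when its maximum degree is at most $4$, and the problem is then to make the drawing small. The nodes are required to have integer coordinates. The {\em width} and the {\em height} count the grid columns and rows that meet the drawing, and the {\em area} is their product.

For binary trees the problem is almost settled. Linear area suffices for complete binary trees~\cite{cdp,s}. For arbitrary ones, the $O(n\log\log n)$ bound of~\cite{cgkt,skc} was lowered by Chan~\cite{c} to $n2^{O(\log^* n)}$.

Much less is known about {\em ternary} trees, that is, rooted trees with at most three children per node. Every tree of maximum degree $4$ becomes ternary when rooted at a leaf. Frati~\cite{f} obtained $O(n^{1.631})$ area. Covella, Frati, and Patrignani~\cite{cfp} obtained width $O(n)$, height $O(n^{0.576})$, and area $O(n^{1.576})$, and we know of no later improvement. For {\em complete} ternary trees the area bound went from $O(n^{1.262})$~\cite{f} to $O(n^{1.118})$~\cite{a} and then to $O(n^{1.032})$, by Bui~\cite{b}. Bui also proved an $\Omega(n^{1.031})$ lower bound for drawings with the {\em subtree separation property}, in which disjoint subtrees have disjoint bounding boxes. We do not impose this property. The smallest possible side length for complete ternary trees is $\Theta(n^{\log_3\phi})$~\cite{cfp}, where $\phi$ is the golden ratio and $\log_3\phi=0.4380\ldots$

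Our main result, proved in Section~\ref{se:area}, is that $O(n^{5/4})$ area suffices for every ternary tree. The height can be taken in $O(n^\gamma)$ for any $\gamma\in[0.56,0.69]$. The choice $\gamma=0.56$ improves the width, the height, and the area of~\cite{cfp} simultaneously. Both sides are sublinear, so Open Problem~3 of~\cite{cfp} has a positive answer.

In Section~\ref{se:upper} we reduce the height to $O(n^{0.527})$, at the price of linear width. In Section~\ref{se:lower} we construct ternary trees for which both sides have length $\Omega(n^{0.4405})$. This gives a negative answer to Open Problem~4 of~\cite{cfp}, which asks whether a side of length $O(n^{\log_3\phi})$ is always possible. Section~\ref{se:conclusions} lists what remains open.

Several ingredients come from earlier work. Laying two heavy paths on a horizontal line, and bounding the height by H\"older's inequality, follows~\cite{f,cfp}. Cutting a tree into small parts and treating the tree of the parts separately is a standard technique for binary trees~\cite{c,cgkt,skc}. Subtrees are modeled by boxes in~\cite{a}, and by boxes of real dimensions in~\cite{b}. Our lower bound extends the Fibonacci argument of~\cite{cfp}.

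From now on, {\em drawing} stands for planar straight-line orthogonal grid drawing. The {\em size} $|T|$ of a tree $T$ is its number of nodes.

\section{General Ternary Trees}\label{se:area}

This section is devoted to the following theorem.

\begin{theorem}\label{th:area}
For every $\gamma\in[0.56,0.69]$, every $n$-node ternary tree has a planar straight-line orthogonal drawing with height $O(n^{\gamma})$, width $O(n^{5/4-\gamma})$, and area $O(n^{5/4})$.
\end{theorem}

We first solve a relaxed problem, in which coordinates are real and each node of degree at most $2$ must own a rectangle of large area. Our solution also makes all these rectangles tall, so its transpose makes them all wide. We then cut the tree into a bounded number of small parts, apply the relaxed solution to the tree of the parts, and recurse inside the rectangles. Choosing at each step between the tall and the wide solution keeps the rectangles from becoming too thin for the grid.

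We use H\"older's inequality in the following form. If $0<c<1$, $q=c/(1-c)$, $\sigma,\tau>0$, and $u,v\ge0$, then
\begin{equation}\label{eq:holder}
u/\sigma+v/\tau\le n\quad\Longrightarrow\quad u^c+v^c\le(\sigma^q+\tau^q)^{1-c}\,n^c .
\end{equation}

\subsection{Pieces and Spines}\label{se:spines}

A {\em piece} is a nonempty tree with one or two {\em stubs} (half-edges, possibly at the same node) in which every node has degree at most $4$. Stubs count towards degrees.

Let $v$ be a node of a piece $P$. Each edge at $v$ defines a {\em branch} at $v$: the component of $P-v$ to which the edge leads, with that edge as an additional stub. A stub at $v$ is regarded as a branch of size $0$. We add further empty branches so that $v$ has exactly four. A branch is {\em marked} if it is or contains a stub of $P$, and {\em plain} otherwise. No branch that we draw recursively will contain two stubs of $P$. Such a branch, if nonempty, is thus a piece, with one stub if plain and two if marked.

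Fix a parameter $\vartheta>1$. The {\em weight} of a branch is its size if it is plain, and $\vartheta$ times its size if it is marked. In case of a tie, a plain branch counts as heavier than a marked one.

The {\em arm} of a branch is the following path, which is empty if the branch is. Enter the branch through its defining edge. At each node, compare the three branches other than the one just left, and continue into the heaviest, stopping if it is empty. The other two branches {\em hang} from the node, and the heaviest is their {\em companion}.

A {\em spine} of a piece $P$ with $n$ nodes consists of a node $z$ and the arms of two branches at $z$. The other two branches at $z$ hang from $z$.
\begin{itemize}
\item If $P$ has one stub, then $z$ is a centroid, so its branches have size at most $n/2$. We take the arms of the two heaviest branches.
\item If $P$ has two stubs, then $z$ is the node of the first stub. The other branches at $z$ are a marked branch $X$ and two plain branches $M$ and $L$, with $|M|\ge|L|$. The {\em crossing} spine takes the arms of $M$ and $L$. The {\em turning} spine, used only if $|X|>0$, takes those of $M$ and $X$.
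\end{itemize}
Every spine node has two hanging branches. We call the other two its {\em spine branches}. A nonempty hanging branch is a {\em hanging piece}.

\begin{property}\label{pr:dom}
If $P$ has one stub, then at every spine node each spine branch weighs at least as much as each hanging branch.
\end{property}

\begin{proof}
This holds by definition at $z$ and for companions. At a node of an arm, the spine branch containing $z$ has size at least $n/2$. A hanging branch there weighs at most $n/2$, since it is plain or has a plain companion.
\end{proof}

We always draw the spine horizontally. At each spine node one hanging branch goes above the spine and the other below, with their stubs vertical. If $P$ has two stubs, we assign the sides at $z$ last, so that the two stubs leave in opposite directions.

\subsection{Layouts with Tall Cells}

A {\em layout} of a piece in an axis-parallel rectangle $R$ consists of the following.
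\begin{itemize}
\item A planar straight-line orthogonal representation with real coordinates, in which each stub is an axis-parallel segment ending on the boundary of $R$.
\item For each node $v$, a {\em cell}: a closed axis-parallel rectangle of positive area, centered at $v$ and contained in the interior of $R$. The cells are pairwise disjoint, and the cell of $v$ meets only edges and stubs incident to $v$.
\end{itemize}
The cells of the nodes of degree at most $2$ are the {\em main cells}. A layout remains a layout if it is reflected or if the two axes are scaled independently.

In the rest of Section~\ref{se:area} we use the constants
\[
\vartheta=\tfrac32,\quad c=\tfrac59,\quad \alpha=\tfrac{11}{31},\quad \beta=\tfrac{20}{31},\quad k=\tfrac\beta\alpha=\tfrac{20}{11},\quad \mu=1.13,\quad g=0.726,\quad f=0.775,\quad C=\tfrac f\beta=1.20125 .
\]
An exponent $p\in(1,5/4)$ will be fixed in Lemma~\ref{le:ineq}. For a piece $P$ with $n$ nodes, let
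\[
(A(P),B(P))=\begin{cases}(n^p,\ n)&\text{if $P$ has one stub,}\\ (Cn^p,\ 1.6\,n)&\text{if $P$ has two stubs.}\end{cases}
\]

\begin{lemma}\label{le:layout}
For every $s>0$, every piece $P$ has a layout in a rectangle of width $A(P)/s$ and height $s+B(P)^c$ such that:
\begin{enumerate}
\item[(i)] the stubs are vertical and, if there are two, end on opposite sides;
\item[(ii)] the ratio in which each stub divides the width does not depend on $s$; and
\item[(iii)] every main cell has area at least $1/10$ and height at least $1/10$.
\end{enumerate}
\end{lemma}

The proof needs two auxiliary lemmas. The first limits the width lost when the stubs of two hanging pieces are aligned. For $a\ge b\ge0$ define
\[
D(a,b)=D(b,a)=\min\bigl\{a+\mu b,\ \max\{ka,\ a+kb/2\}\bigr\}.
\]
Since $\mu>1$, the bound $D(a,b)\le a+\mu b$ holds whichever argument is larger.

\begin{lemma}\label{le:slot}
Two rectangles have widths $a$ and $b$, and each has a distinguished vertical line. One of them, of our choice, is stretched horizontally by the factor $k$, and either may be reflected. This can be done so that, with the two lines aligned, the rectangles fit in a vertical strip of width $D(a,b)$.
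\end{lemma}

\begin{proof}
Let $a\ge b$. Reflect the rectangles so that fractions $\lambda_a,\lambda_b\ge1/2$ of their widths lie to the right of the lines. If the second rectangle is stretched, the required width is
\[
\max\{a,\ kb,\ \lambda_a a+(1-\lambda_b)kb,\ (1-\lambda_a)a+\lambda_b kb\}.
\]
The first three terms are at most $a+kb/2\le D(a,b)$. If $\lambda_a\ge\lambda_b$, the fourth is at most $\max\{a,kb\}$, and we are done.

Let $\lambda_a<\lambda_b$. Note that $\frac{29}{40}k=k-\frac12$ and $\frac{29}{40}\mu>k-1$. If $b\le\frac{29}{40}a$, the fourth term is at most $a/2+kb\le\min\{ka,a+\mu b\}$. If $b>\frac{29}{40}a$, stretch the first rectangle instead. The same formula, with the roles exchanged, gives width at most $\max\{ka,b+ka/2\}$. This is at most $D(a,b)$, because $ka\le a+\mu b$ and $b+ka/2\le a+kb/2$.
\end{proof}

The second lemma collects the inequalities that determine the exponent. For $m\ge l\ge0$ and $x\ge0$ let
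\[
F(m,l,x)=\begin{cases}gm^p+D(l^p,Cx^p)&\text{if }x\le 2m/3,\\ fx^p+D(m^p,l^p)&\text{if }x>2m/3.\end{cases}
\]

\begin{lemma}\label{le:ineq}
There is a $p\in(1,5/4)$ such that, for all $h\ge m\ge l\ge0$ and $x\ge0$,
\begin{align}
g+f&\le\beta\,2^p,\label{eq:half}\\
gh^p+D(m^p,l^p)&\le g\,(h+m+l)^p,\label{eq:plain}\\
F(m,l,x)&\le f\,(m+l+x)^p,\label{eq:marked}\\
gh^p+F(m,l,x)&\le\beta\,(h+m+l+x)^p&&\text{if }h\le m+l+x\text{ and }x\le h+m+l,\label{eq:center}\\
gm^p+gl^p+Cx^p&\le f\,(m+l+x)^p&&\text{if }x\le2.1\,l,\label{eq:cross}\\
gm^p+kl^p+fx^p&\le f\,(m+l+x)^p&&\text{if }x\ge2.1\,l.\label{eq:turn}
\end{align}
\end{lemma}

\begin{proof}
We reduce the statement to finitely many conditions. Each of them holds for all $p$ or holds strictly for $p=5/4$. By continuity, they all hold for some $p<5/4$. Numerical values below refer to $p=5/4$ and are rounded up.

The reduction uses convexity. The $p$-th root of a nonnegative combination of $p$-th powers is convex and positively homogeneous, and so is a maximum of such roots. A linear upper bound on such a function holds on a cone if it holds on the generators of the cone.

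Inequality~(\ref{eq:half}) holds since $(g+f)/2^{5/4}<0.632$ and $\beta>0.6451$.

For~(\ref{eq:plain}), bound the left side by $gh^p+m^p+\mu l^p$. At the generators $(h,m,l)=(1,0,0)$, $(1,1,0)$, $(1,1,1)$, its ratios to $(h+m+l)^p$ are $g$, $0.7257$, $0.7234$.

For~(\ref{eq:cross}), the generators are $(m,l,x)=(1,0,0)$, $(1,1,0)$, $(1,1,2.1)$, and the ratios of the left side to $(m+l+x)^p$ are $g$, $0.6105$, $0.7694$. For~(\ref{eq:turn}), the generators are $(1,0,0)$, $(1,1,2.1)$, $(0,0,1)$, and the ratios are $g$, $0.7719$, $f$.

We turn to~(\ref{eq:marked}) and~(\ref{eq:center}). For $m=0$ the former is trivial and the latter is~(\ref{eq:half}), so assume $m=1$. In the table, the first two expressions $\Phi$ are upper bounds on the first formula for $F$, and the last two are upper bounds on the second formula.
\begin{center}
\renewcommand{\arraystretch}{1.15}\setlength{\tabcolsep}{7pt}
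\begin{tabular}{|l|c|c|c|}
\hline
$\Phi$&$(l,x)$&$\Phi/(1+l+x)^p$&$(g+\Phi)/(2+l+x)^p$\\ \hline
$g+\mu l^p+Cx^p$&$(0,0)$&0.7260&0.6105\\
&$(0,2/3)$&0.7656&0.6385\\
&$(4/5,0)$&0.7583&0.6370\\
&$(4/5,2/3)$&0.7456&0.6407\\ \hline
$g+l^p+\mu Cx^p$&$(4/5,0)$&0.7112&0.6098\\
&$(4/5,2/3)$&0.7442&0.6398\\
&$(1,0)$&0.7257&0.6211\\
&$(1,2/3)$&0.7465&0.6445\\ \hline
$1+\mu l^p+fx^p$&$(0,2/3)$&0.7747&0.6436\\
&$(4/5,2/3)$&0.7511&0.6444\\ \hline
$\max\{k,1+kl^p/2\}+fx^p$&$(4/5,2/3)$&0.7392&0.6366\\
&$(1,2/3)$&0.6973&0.6114\\ \hline
\end{tabular}
\end{center}
The third column is below $f$ and the fourth is below $\beta$. By convexity, this proves~(\ref{eq:marked}), and~(\ref{eq:center}) with $h=1$, whenever $x\le2/3$. It also proves them for the second formula at $x=2/3$. Since $(1+l+x)^p-x^p$ increases with $x$, inequality~(\ref{eq:marked}) follows for all $x$.

By convexity in $h$, it suffices to prove~(\ref{eq:center}) at the ends of the interval $\max\{1,x-1-l\}\le h\le1+l+x$. If $h=1+l+x$, it follows from~(\ref{eq:marked}) and~(\ref{eq:half}). If $h=x-1-l\ge1$, it follows from~(\ref{eq:plain}) and~(\ref{eq:half}). There remains the case $h=1$ with $2/3<x\le2+l$. It follows by convexity in $x$, as both ends have been treated.
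\end{proof}

\noindent{\bf Proof of Lemma~\ref{le:layout}:}
We use induction on $n=|P|$. Take the spine of Section~\ref{se:spines}. If $P$ has two stubs, take the crossing spine if $|X|\le2.1|L|$, and the turning spine otherwise. In all cases, a spine node with a hanging piece has degree at least $3$. If $n=1$ there is no hanging piece, so the base case is included.

\smallskip
{\em The construction.} Lay out the pieces above the spine with parameter $\alpha s$, and those below with parameter $\beta s$. We measure horizontal lengths in units of $1/(\beta s)$. A hanging piece $Q$ then has width $A(Q)$ if it is below and $kA(Q)$ if it is above. An empty branch has width $0$.

Each spine node receives a vertical strip, its {\em slot}, and the slots are placed side by side in the order of the spine. The rectangles of the pieces hanging from a node are placed in its slot. They touch the line of the spine, and the stubs that attach them end at the node. Lemma~\ref{le:slot} determines their sides, their reflections, and the width of the slot. By~(ii), these choices do not depend on $s$. The exception is the node $z$ of a piece with two stubs. It has at most one hanging piece, whose side may be forced, and its slot is as wide as that piece. For a crossing spine we put that piece below.

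A spine node without hanging pieces receives a slot of width $1/2$. We put it in the middle of the slot, with a cell of width $1/4$ and height $\alpha s+1/10$. The true area of this cell is at least $\alpha/(4\beta)>1/10$. The other spine nodes receive sufficiently small cells, which are not main cells.

Let $u$ and $v$ be the largest values of $B$ among the pieces above and below the spine, or $0$ if there are none. Let $R$ extend $\alpha s+\max\{u^c,1/10\}$ above the spine and $\beta s+\max\{v^c,1/10\}$ below it. Prolong the stubs of $P$ within their slots to the boundary of $R$. This is a layout satisfying~(i)--(iii). It remains to show that the slots have total width at most $\beta A(P)$ and that
\begin{equation}\label{eq:height}
\max\{u^c,1/10\}+\max\{v^c,1/10\}\le B(P)^c .
\end{equation}
Then $R$ can be enlarged rightwards and upwards to the stated dimensions.

\smallskip
{\em The width.} The slots of the arm of a branch of size $t$ have total width at most $gt^p$ if the branch is plain, and at most $ft^p$ if it is marked. This follows by induction on $t$. Indeed, (\ref{eq:plain}) and~(\ref{eq:marked}), applied at the first node of the arm, give the bounds $1/2+g(t-1)^p$ and $1/2+f(t-1)^p$. The term $1/2$ is absorbed because $t^p-(t-1)^p\ge1$.

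Suppose that $P$ has two stubs. By~(\ref{eq:cross}) or~(\ref{eq:turn}), the total width is at most $1/2+f(n-1)^p\le fn^p=\beta A(P)$.

Suppose that $P$ has one stub. Let $h\ge m\ge l$ be the sizes of the plain branches at $z$, and let $x$ be the size of the marked one. The total width is at most $1/2+gh^p+F(m,l,x)$. If $h,x\le(n-1)/2$, then~(\ref{eq:center}) bounds this by $1/2+\beta(n-1)^p\le\beta n^p$. Otherwise $h=n/2$ or $x=n/2$. Then~(\ref{eq:marked}) or~(\ref{eq:plain}), respectively, bounds it by $(g+f)(n/2)^p$, which is at most $\beta n^p$ by~(\ref{eq:half}).

\smallskip
{\em The height.} A {\em bundle} of a hanging piece $Q$ consists of $Q$ and a spine branch at the same node that weighs at least as much as $Q$. Suppose that the bundle has $t$ nodes and that at most one of its two members is marked. If both are plain, then $B(Q)\le t/2$. If the spine branch is marked, then $B(Q)\le0.6\,t$. If $Q$ is marked, then $|Q|\le0.4\,t$ and $B(Q)\le0.64\,t$.

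Every hanging piece has $B(Q)\le0.64\,B(P)$. This follows from a bundle, except at the node $z$ of a piece with two stubs. There, $Q$ is plain or has size at most $\frac{2.1}{4.1}n$, which suffices. As $0.64^c+1/10<1$, inequality~(\ref{eq:height}) holds if $u=0$ or $v=0$.

It remains to prove $b_1^c+b_2^c\le B(P)^c$ for any two hanging pieces $Q_1$ and $Q_2$, where $b_i=B(Q_i)$. We apply~(\ref{eq:holder}) with $q=5/4$.

Suppose that $P$ has one stub. By Property~\ref{pr:dom}, the two pieces have disjoint bundles, formed with spine branches that point in opposite directions. One of these bundles is entirely plain. Up to exchanging the indices, $b_1/0.64+b_2/0.5\le n$. The claim follows because $0.64^q+0.5^q<0.993$.

Suppose that $P$ has two stubs. Now it suffices to have $\sigma^q+\tau^q\le1.6^q=1.799\ldots$ in~(\ref{eq:holder}). Let $Q_1$ hang at least as close to $z$ as $Q_2$, and let $Q_1$ be plain if they hang from the same node. Then $Q_2$ and its companion form a bundle disjoint from $Q_1$. We distinguish three cases.

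{\em Case 1: $Q_1$ is plain.} Then $b_1+b_2/0.64\le n$, and $1+0.64^q<1.58$.

{\em Case 2: $Q_1$ is marked and hangs from $z$.} The spine is crossing, so the spine branch at $z$ that avoids $Q_2$ has size at least $|Q_1|/2.1$. The bundle of $Q_2$ is plain. Hence $\frac{3.1}{2.1}|Q_1|+2b_2\le n$, which gives $b_1/1.1+b_2/0.5\le n$. Here $1.1^q+0.5^q<1.55$.

{\em Case 3: $Q_1$ is marked and hangs from an arm.} Then $|Q_1|=yn$ with $y\le0.4$, and $b_2\le(1-y)n/2$. The function $(1.6y)^c+((1-y)/2)^c$ increases on $[0,0.4]$. Its value at $0.4$ is $0.64^c+0.3^c<1.293$, while $1.6^c>1.298$.
\hspace*{\fill}$\Box$

\subsection{Prescribing the Stubs}

To insert a layout into a cell of another layout, we need its stubs to end at given points. This costs only a constant factor.

\begin{lemma}\label{le:template}
Let $P$ be a piece with at most $N$ nodes, and assign distinct sides of a unit square to its stubs. Then $P$ has a layout in the square in which each stub ends at the midpoint of its side, and every main cell has area $\Omega(N^{-p})$ and height $\Omega(N^{-c})$. The same holds with width in place of height.
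\end{lemma}

\begin{proof}
The last sentence follows from the rest by exchanging the axes. A piece with one stub has a node of degree $1$. We can attach a temporary second stub there, and the cell of that node remains a main cell. Hence, here and in the auxiliary layouts below, it suffices to treat pieces with two stubs.

Put $s=N^c$. By Lemma~\ref{le:layout}, every piece with at most $N$ nodes has a layout with vertical stubs, width $O(N^{p-c})$, and height $O(N^c)$, satisfying~(iii). It also has such a layout in which the stubs lie on one horizontal line and point in opposite directions. To obtain it, repeat the construction of Lemma~\ref{le:layout} with the path between the stubs as the spine, and let the stubs continue the spine. All hanging pieces are plain, so the slots have total width at most $N/2+kN^p$ units and the height is at most $s+2N^c$.

Scale the axes by $\Theta(N^{c-p})$ and $\Theta(N^{-c})$ so that all these layouts fit in unit squares, and call the results vertical and horizontal {\em blocks}. Their main cells have area $\Omega(N^{-p})$ and height $\Omega(N^{-c})$.

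Let $u_1,\dots,u_j$ be the path between the stubs of $P$. If both stubs must be horizontal, we use one horizontal block with its stubs on the $x$-axis. Otherwise we place at most four nodes explicitly.
\begin{itemize}
\item If exactly one stub must be vertical, say the one at $u_j$, put $u_j$ at the origin. The rest of the path will follow the $x$-axis towards the side assigned to the other stub.
\item If both must be vertical, let the one at $u_1$ point upwards. If $j\le3$, put the path on the $y$-axis from top to bottom, with edges of length $10$. If $j\ge4$, put $u_1,u_2,u_3,u_j$ at $(0,10)$, $(10,10)$, $(10,0)$, $(0,0)$.
\end{itemize}
Give each placed node a unit square as its cell. Deleting the placed nodes leaves a set of pieces. At most one of them contains nodes of the path. We draw it as a horizontal block with its stubs on the $x$-axis, at distance $2$ from $u_j$. Each of the others is attached to a single placed node. We assign to it an unused direction at that node, and draw it as a block at distance $2$ in that direction, with its stub pointing to the node.

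These blocks and cells are disjoint and avoid all edges and stubs not attached to them. Everything lies in a square of constant side centered at the origin, and the stubs of $P$ lie on the axes. Prolong the stubs and scale this square to a unit square.
\end{proof}

\subsection{From Layouts to Drawings}

We need the following standard partition of a tree.

\begin{lemma}\label{le:partition}
Let $P$ be a piece and let $K\ge2$. There is a set $Z$ of at most $2(K+2)$ nodes, including those that carry stubs, such that every component of $P-Z$ has size at most $|P|/K$ and is joined to $Z$ by one or two edges.
\end{lemma}

\begin{proof}
Root $P$ at a node with a stub. As long as possible, select a deepest node whose current subtree has more than $|P|/K$ nodes, and delete that subtree. Fewer than $K$ nodes are selected, and their removal from $P$ leaves components of size at most $|P|/K$. Add the nodes that carry stubs and close the set under lowest common ancestors, which at most doubles its size. A component has one edge to $Z$ going up. It has at most one going down, as otherwise it would contain the lowest common ancestor of two nodes of $Z$.
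\end{proof}

Contracting each component of $P-Z$ gives the {\em skeleton} of $P$. It is a piece with at most $N=10(K+2)$ nodes, in which every contracted node has degree at most $2$.

\medskip
\noindent{\bf Proof of Theorem~\ref{th:area}:}
Since $p<5/4$ and $c<0.56$, we can fix a constant $K$ so large that, for $N=10(K+2)$, the main cells in Lemma~\ref{le:template} have area at least $K^{-5/4}$ and height (or width) at least $K^{-0.56}$. For each piece with at most $N$ nodes and each assignment of sides, fix one layout of each kind. Call them the {\em tall} and the {\em wide template}. There are finitely many templates, so the sides of all their cells are at least some constant $\delta>0$.

Let $\gamma'=5/4-\gamma$, and note that $\gamma,\gamma'\ge0.56$. Let $r$ be the integer with $K^{r-1}\le n<K^r$. Attach a stub to the root of the given tree, and assign to the resulting piece a rectangle of width $K^{r\gamma'}$ and height $K^{r\gamma}$.

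We proceed in rounds. After $i$ rounds, each piece still to be drawn has size at most $n/K^i$. It owns a rectangle, with distinct sides assigned to its stubs. This rectangle has width $\xi K^{(r-i)\gamma'}$ and height $\eta K^{(r-i)\gamma}$, where $\xi$ and $\eta$ depend on the piece and satisfy
\begin{equation}\label{eq:invariant}
\xi\eta\ge1\qquad\text{and}\qquad\xi,\eta\ge K^{-5/4}.
\end{equation}

In the next round, take the tall template of the skeleton of the piece if $\eta\le\xi$, and the wide template otherwise. Scale it to fill the rectangle. The nodes of $Z$ and their cells are now final. Each component of the rest receives the cell of its contracted node. The skeleton edges at that node leave the cell through midpoints of distinct sides, and we assign these sides to the stubs of the component. Every edge therefore remains a single segment when the component is drawn, and no crossing arises.

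We verify~(\ref{eq:invariant}) for $\eta\le\xi$, the other case being symmetric. Here $\xi\ge1$. If a main cell of the template has width $w$ and height $h$, its new parameters are $\xi'=\xi wK^{\gamma'}$ and $\eta'=\eta hK^\gamma$. Since $wh\ge K^{-5/4}$ and $K^{-0.56}\le h\le1$, we get
\[
\xi'\eta'\ge\xi\eta\ge1,\qquad\eta'\ge\eta\ge K^{-5/4},\qquad\xi'\ge w\ge K^{-5/4}.
\]

After $r$ rounds no piece is left. We have a layout of the whole tree in which, by~(\ref{eq:invariant}), both sides of every cell are at least $\delta K^{-5/4}$. Scale it by a constant so that these sides are at least $2$, remove the stub, and round all coordinates down.

Before rounding, each node is at $\ell_\infty$-distance more than $1$ from all other nodes and all non-incident edges. The distance between two disjoint axis-parallel segments is attained at an endpoint of one of them. So any two disjoint nodes or edges are separated by a horizontal or vertical strip of width $1$, and they remain disjoint after rounding. Every edge keeps its direction and a positive length. The result is a drawing of width $O(n^{\gamma'})$ and height $O(n^\gamma)$.
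\hspace*{\fill}$\Box$

\section{Upper Bound for the Minimum Side Length}\label{se:upper}

If only the height matters, a different choice of the spines does better.

\begin{theorem}\label{th:upper}
Every $n$-node ternary tree has a planar straight-line orthogonal drawing with width at most $n$ and height $O(n^d)$, where $d=\log_{2+\sqrt3}2<0.527$.
\end{theorem}

\begin{proof}
We use Section~\ref{se:spines} with $\vartheta=(1+\sqrt3)/2$. Let $\kappa=2+\sqrt3$, so that $\kappa=3+1/\vartheta=2\vartheta+1$ and $\kappa^d=2$. For a piece $P$ with $n$ nodes, let $w=n$ if it has one stub and $w=\vartheta n$ if it has two. We prove by induction that $P$ has a drawing on at most $5w^d-1$ rows in which the stubs are unobstructed vertical rays, pointing in opposite directions if there are two.

For a piece with two stubs, take the spine that uses the two heaviest of $X$, $M$, and $L$. At every spine node whose sides are not forced, put the lighter hanging branch above. Draw the hanging pieces by induction, next to the row of the spine, using disjoint ranges of columns for different spine nodes.

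A hanging piece of weight $v$ is disjoint from a branch of weight at least $v$, and one of the two is plain. Thus $v\le w/(1+1/\vartheta)<0.58\,w$. If pieces hang on one side only, the height is at most $5v^d\le5w^d-1$. If none hangs, it is $1$.

Otherwise, let the heaviest pieces above and below have weights $u$ and $v$, and let them hang from the nodes $a$ and $b$. The height is at most $5(u^d+v^d)-1$, so we need $u^d+v^d\le w^d$. By concavity, this holds whenever $u+v\le2w/\kappa$. In each family of disjoint branches considered below, at most one is marked.

{\em Case 1: one stub, and $a=b$.} By Property~\ref{pr:dom}, the four branches at $a$ have weights at least $u,v,v,v$, where $u\le v$. Hence $w\ge u+(2+1/\vartheta)v\ge\kappa(u+v)/2$.

{\em Case 2: one stub, and $a\ne b$.} Take the two branches hanging from $a$, the piece below $b$, and the spine branches at $a$ and $b$ that point away from each other. They are disjoint and have weights at least $u,u,u,v,v$, in some order. Hence $w\ge(2+1/\vartheta)u+(1+1/\vartheta)v$. We apply~(\ref{eq:holder}) with exponent $d$. It suffices because $q>1$ and $\sigma+\tau=1/(1+\sqrt3)+1/\sqrt3<1$.

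{\em Case 3: two stubs, and $a=b$.} Then $a\ne z$ and $u\le v$. Counting the companion, $n\ge u+(1+1/\vartheta)v$. Hence $w\ge\kappa(u+v)/2$.

{\em Case 4: two stubs, and $b$ is not on the path from $z$ to $a$.} The piece below $b$ and its companion weigh at least $v$ each. At $a$, the piece above and a further branch that avoids $b$ weigh at least $u$ each. This further branch is the other hanging branch if $a\ne z$, and a spine branch if $a=z$. The four branches are disjoint, so $u+v\le w/2<2w/\kappa$.

{\em Case 5: two stubs, and $b\ne a$ is on the path from $z$ to $a$.} Let $y$ be the weight of the branch at $b$ that contains $a$. Then $y\ge v$, $y\ge3u$, and $\vartheta v+y\le w$. Thus $v\le w/(1+\vartheta)$ and
\[
u^d+v^d\le\Bigl(\frac{w-\vartheta v}{3}\Bigr)^d+v^d .
\]
Since $\vartheta<3^d$, the right side increases with $v$ in this range. It is therefore at most $(1+3^{-d})(1+\vartheta)^{-d}w^d<0.993\,w^d$.

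This completes the induction. Apply it to the given tree with a stub at the root, and delete the columns that contain no node.
\end{proof}

\section{Lower Bound for the Minimum Side Length}\label{se:lower}

The lower bound of~\cite{cfp} measures straight paths in complete ternary trees. We measure monotone paths in slightly unbalanced trees.

\begin{theorem}\label{th:lower}
For every $n$ there is an $n$-node ternary tree all of whose planar straight-line orthogonal drawings have width and height $\Omega(n^{0.4405})$.
\end{theorem}

\begin{proof}
Write $(T,T',T'')$ for the tree whose root has the subtrees $T$, $T'$, and $T''$. Let $S_0$ and $S_1$ be single nodes, and define
\[
Y_i=(S_i,S_i,S_i)\quad(i\ge0),\qquad S_2=Y_0,\qquad S_i=(S_{i-2},S_{i-2},Y_{i-3})\quad(i\ge3).
\]
We say that $T'$ {\em contains} $T$, and write $T\subseteq T'$, if $T$ is isomorphic to a subgraph of $T'$ with root mapped to root. We have
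\[
S_{i+1}\subseteq Y_i\subseteq S_{i+2}\qquad(i\ge0).
\]
This is immediate for $i\le1$, and follows for larger $i$ by induction, comparing the subtrees of the roots. In particular, $S_i\subseteq S_{i+1}$ for all $i$.

Call a node of a tree {\em $i$-central} if it has degree $4$ and each of its four branches, rooted at the neighbor of the node, contains $S_i$. Let $u$ be $i$-central, and let the branch at $u$ rooted at $v$ contain $Y_j$, where $j\le i$. Then $v$ is $j$-central, because the branch at $v$ rooted at $u$ contains $Y_i$ and hence $S_j$. In particular, for $i\ge2$, all neighbors of an $i$-central node are $(i-2)$-central.

Fix a drawing of a tree. A node has {\em downward reach} $t$ if there is a path that starts with its downward edge, never moves up, and descends by at least $t$. Reach in the other three directions is defined likewise.

We use the following observation. Let $uv$ be a vertical edge with $u$ on top. Let $u'$ and $v'$ be horizontal neighbors of $u$ and $v$ on the same side. If $u'$ has downward reach $t$ and $v'$ has upward reach $t$, then $uv$ is longer than $t$. Suppose that it is not, and consider the horizontal half-strip bounded by $uv$ on that side. It contains a path from $u$ through $u'$ to its lower boundary, and a path from $v$ through $v'$ to its upper boundary. These paths are disjoint in the tree, but their endpoints alternate along the boundary of the half-strip. This contradicts planarity.

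Let $\rho>1.3247$ be the real root of $\rho^3=\rho+1$, and put $t_i=\rho^{i-4}$. Then $t_i=t_{i-2}+t_{i-3}$. We claim that every $i$-central node $u$ has reach $t_i$ in all four directions. For $i\le4$ one edge suffices. Let $i\ge5$ and, by symmetry, consider the downward direction.

The lower neighbor $v$ of $u$ is $(i-2)$-central. As its branch contains $S_i$, the node $v$ has a neighbor $y\ne u$ whose branch at $v$ contains $Y_{i-3}$. Thus $y$ is $(i-3)$-central.

{\em Case 1: the edge $vy$ is horizontal.} The neighbor of $u$ on the same side is also $(i-3)$-central. By induction and the observation, $uv$ is longer than $t_{i-3}$. Since $v$ has downward reach $t_{i-2}$, the node $u$ has downward reach $t_{i-3}+t_{i-2}=t_i$.

{\em Case 2: $y$ is below $v$.} The horizontal neighbors of $u$ and $v$ are $(i-4)$-central, and those of $y$ are $(i-5)$-central. Hence $uv$ is longer than $t_{i-4}$ and $vy$ is longer than $t_{i-5}$. Since $y$ has downward reach $t_{i-3}$, the node $u$ has downward reach $t_{i-4}+t_{i-5}+t_{i-3}=t_i$. This proves the claim.

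Join the roots of four copies of $S_i$ to a new node, and root the result at a leaf. The new node is $i$-central, so every drawing has width and height $\Omega(\rho^i)$. From $|S_i|=2|S_{i-2}|+3|S_{i-3}|+2$ we get $|S_i|\in O(\zeta^i)$, where $\zeta<1.8933$ is the real root of $\zeta^3=2\zeta+3$. Given $n\ge5$, take the largest $i$ for which the tree has at most $n$ nodes, and attach the missing nodes as a path at a leaf. The theorem follows since $\log\rho/\log\zeta>0.4405$.
\end{proof}

\section{Conclusions and Open Problems}\label{se:conclusions}

We have lowered the area bound for arbitrary ternary trees from $O(n^{1.576})$ to $O(n^{5/4})$. The hidden constant is very large, since $K$ is. We have not determined the optimal area, and we do not expect the exponent $5/4$ to be tight. Without the subtree separation property, we know of no superlinear lower bound.

\begin{open}
Does every $n$-node ternary tree have a planar straight-line orthogonal drawing in $n^{1+o(1)}$ area?
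\end{open}

The proof of Theorem~\ref{th:area} shows that it would suffice to prove Lemma~\ref{le:template} with $p$ and $c$ arbitrarily close to $1$ and $1/2$.

By Theorems~\ref{th:upper} and~\ref{th:lower}, the worst-case exponent of the minimum side length lies between $0.4405$ and $0.527$. A value above $1/2$ would rule out near-linear area.

\begin{open}
Does every $n$-node ternary tree have a planar straight-line orthogonal drawing of height $O(\sqrt n)$?
\end{open}

\end{document}
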